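\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{conjecture}[prop]{Conjecture}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{example}[prop]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\gh}{\ensuremath{\mathcal{GH}}}
\newcommand{\dr}{\ensuremath{\mathcal{D}(R)}}
\newcommand{\cat}{\mathcal{C}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\thk}[1]{\ensuremath{\mathbf{thick}\langle#1\rangle}}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\THH}{THH}
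\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator*{\holim}{holim}

\begin{document}

\title[The Generating Hypothesis for Ring Spectra]{The Generating Hypothesis in the Derived Category of a Commutative Ring Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 55P42; Secondary: 55P43, 18G80}

\begin{abstract}
We prove that Freyd's generating hypothesis forces a commutative ring spectrum to be rigid. Suppose that $R$ is connective and Noetherian, or coconnective with $\pi_0R$ a field, and that no direct factor of $R$ is a field. If the hypothesis is true for $R$, then every derivation from $R$ to a perfect module is a phantom map, and $R$ has no reduced Hochschild cohomology with coefficients in a perfect module whose homotopy groups have finite length. It follows that a finitely presented connective commutative ring spectrum can satisfy the hypothesis only if it is a product of fields and an \'etale algebra over the sphere. For the \'etale algebras, the question is equivalent to Freyd's own at the relevant primes. It also follows that the hypothesis holds only trivially for the mod $p$ cochains of any connected space or any group. Finally, we disprove the hypothesis for comodules over the dual Steenrod algebra at every prime.
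\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The following problem was posed by Freyd in \cite{freyd}.

\begin{conjecture}[The Generating Hypothesis]\label{freyd}
A map of finite spectra that induces zero on all stable homotopy groups is null.
\end{conjecture}

\noindent It is still unsolved, and we do not solve it here. Lockridge \cite{lockridge} proposed testing the same statement in other triangulated categories. He proved that it holds in the derived category of a commutative ring exactly when the ring is von Neumann regular. Noncommutative rings were treated by Hovey, Lockridge, and Puninski \cite{hlp}. In the stable module category of a nontrivial finite $p$-group, the statement holds only for $C_2$ and $C_3$ \cite{bccm}. It fails $K(n)$-locally for $n>0$ \cite{barthel}, for $BP_*BP$-comodules and cellular complex motivic spectra \cite{maxu}, and equivariantly for every nontrivial finite group \cite{msxz}. These results leave a basic question unanswered. Which ring spectra could satisfy the hypothesis, and what distinguishes the sphere from the examples where it fails? We answer this question for two large classes of commutative ring spectra.

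We first fix some terminology. Throughout, a \emph{ring spectrum} is an $E_\infty$-ring, $S$ is the sphere spectrum, and an ordinary ring is identified with its Eilenberg--Mac Lane spectrum. We write \dr\ for the stable $\infty$-category of $R$-modules. A module is \emph{perfect} if it lies in the thick subcategory \thk{R}, and a map is a \emph{ghost} if it induces zero on homotopy groups. Following \cite{lockridge}, we say that \gh\ \emph{is true in} \dr\ if every ghost between perfect $R$-modules is null.

\begin{defn}\label{onesided}
A ring spectrum $R$ is \emph{one-sided} if one of the following holds.
\begin{itemize}
\item[(a)] $R$ is connective and Noetherian: $\pi_0R$ is a Noetherian ring, and each $\pi_nR$ is a finitely generated $\pi_0R$-module.
\item[(b)] $\pi_nR=0$ for $n>0$, and $\pi_0R$ is a field.
\end{itemize}
We say that $R$ has a \emph{field factor} if $R\simeq k\times R'$ for an ordinary field $k$ and a possibly zero ring spectrum $R'$.
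\end{defn}

For an $R$-module $M$, a \emph{derivation} $\delta:R\to M$ is the second component of a multiplicative section of the trivial square-zero extension $R\oplus M\to R$. The \emph{Hochschild cohomology} $\THH^n(R;M)$ is the group of homotopy classes of bimodule maps $R\to\Sigma^nM$. A map of spectra is \emph{phantom} if its composite with every map from a finite spectrum is null. Our main result is the following.

\begin{thmA}
Let $R$ be a one-sided ring spectrum with no field factor, and let $M$ be a perfect $R$-module. Suppose that \gh\ is true in \dr.
\begin{enumerate}
\item Every derivation $\delta:R\to M$ is phantom as a map of spectra.
\item If every homotopy group of $M$ has finite length over $\pi_0R$, then the forgetful map $\THH^n(R;M)\to\pi_{-n}M$ is an isomorphism for all $n$.
\end{enumerate}
\end{thmA}

\noindent Field factors must be excluded, since $\F_p$ satisfies \gh\ and its Bockstein is a derivation. The sphere satisfies both conclusions because it is the initial ring spectrum. Our first application shows that, among finitely presented rings, it is essentially alone. A connective ring spectrum is \emph{finitely presented} if it is a compact object of the $\infty$-category of connective ring spectra. By the \emph{$p$-primary generating hypothesis} we mean Conjecture \ref{freyd} for finite spectra whose homotopy groups are $p$-groups.

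\begin{thmB}
Let $R$ be a finitely presented connective ring spectrum. Then \gh\ is true in \dr\ if and only if both of the following hold.
\begin{enumerate}
\item $R$ is the product of an \'etale $S$-algebra $R'$ and finitely many (possibly no) fields.
\item The $p$-primary generating hypothesis is true for every prime $p$ that is not invertible in $\pi_0R'$.
\end{enumerate}
\end{thmB}

\noindent Thus the only case left undecided for these rings is Freyd's original one.

The second application concerns a conjecture in \cite[\S1]{lockridge}: in the derived category of a Grothendieck abelian category, \gh\ should hold only when every object of the thick subcategory in question is a retract of a finite sum of suspensions of the distinguished object. A noncommutative ring constructed in \cite{hlp} shows that some restriction is needed. We obtain the predicted conclusion whenever the endomorphisms of the distinguished object form a one-sided ring spectrum of characteristic $p$ that lifts modulo $p^2$.

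\begin{thmC}
Let $A$ be a commutative $\Z/p^2$-algebra spectrum such that $R=\F_p\wedge_{\Z/p^2}A$ is one-sided. Then \gh\ is true in \dr\ if and only if $R$ is a finite product of fields.
\end{thmC}

\begin{cor}\label{topos}
Let $\mathcal{X}$ be a topos with $H^0(\mathcal{X};\F_p)=\F_p$. In the derived category of sheaves of $\F_p$-vector spaces on $\mathcal{X}$, with the constant sheaf as distinguished object, \gh\ is true if and only if $H^n(\mathcal{X};\F_p)=0$ for all $n>0$. The same conclusion holds for modules over the mod $p$ singular cochains of a path-connected space.
\end{cor}

\noindent No finiteness is assumed in this corollary. It applies to the cohomology of every discrete or profinite group, for example, and to the \'etale cohomology of every connected scheme.

One of the test cases proposed in \cite[\S1]{lockridge} is the homotopy category of complexes of injective comodules over the dual Steenrod algebra. There the relevant derivation is an Adams differential, and the ghost can be written down directly.

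\begin{thmD}
At every prime, the generating hypothesis is false in the stable category of comodules over the dual Steenrod algebra. A two-dimensional comodule supports a nonzero ghost.
\end{thmD}

Here is the idea behind Theorem A. A derivation determines a natural map $X\to\Sigma M\wedge_RX$, the Atiyah class, which obstructs lifting $X$ to the corresponding square-zero extension of $R$; see \cite{illusie} and \cite{lowen} for the algebraic theory. This map vanishes on $R$, so it is a ghost. Natural transformations that vanish on the unit are also the source of ghosts in \cite{bccm}, \cite{maxu}, and \cite{msxz}. The difficulty is that a nonzero derivation can have zero Atiyah class on every object. Every complex of $\F_p$-vector spaces lifts modulo $p^2$, for instance, and it takes a \emph{diagram} of such complexes to detect the Bockstein. The new step is to show that \gh\ makes the Atiyah class vanish on all finite diagrams as well. The hypothesis supplies elements of $\pi_*R$ of very large degree that do not annihilate a given class, and multiplying an arrow by such an element allows us to recover its obstruction from that of its cofiber.

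The paper is arranged as follows. In \S2 we prove the Socle Criterion (\ref{socle}), which provides these elements. In \S3 we prove the Diagram Criterion (\ref{diagram}) and deduce Theorem A. Theorems B and C are proved in \S4 and \S5. In \S6 we show that finite presentation and liftability cannot be dropped from those theorems, and we prove Theorem D.

\section{Generalities and Criteria}

Elements and ideals of graded rings and modules are homogeneous. An undecorated smash product of $R$-modules is taken over $R$, and $DX$ is the $R$-linear dual of $X$. If $R$ satisfies \ref{onesided}(a), then the homotopy of a perfect module is bounded below and is finitely generated over $\pi_0R$ in each degree. If $R$ satisfies \ref{onesided}(b), it is bounded above. We will also use that \gh\ is true for a finite product of rings exactly when it is true for each factor, and that it is true for a field.

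The first proposition goes back to Freyd. Part (2) is Lockridge's Annihilator Criterion \cite[2.7]{lockridge}.

\begin{prop}\label{ann}
Suppose that \gh\ is true in \dr.
\begin{enumerate}
\item If $C$ is perfect and $z\in\pi_*C$ is nonzero, then some map from $C$ to a suspension of $R$ is nonzero on $z$.
\item If $y,s\in\pi_*R$ and $\ann(y)\subseteq\ann(s)$, then $s\in(y)$.
\end{enumerate}
\end{prop}

\begin{proof}
The dual of $z$ is a nonzero map from $DC$ to a suspension of $R$. It is therefore not a ghost, which is (1). For (2), let $F\to\Sigma^{|y|}R$ be the fiber of $y$. Its image on homotopy is $\ann(y)$, so its composite with multiplication by $s$ is a ghost. That composite is null, and hence $s$ factors through $y$.
\end{proof}

The last paragraph of the next proof uses the ghost from Lockridge's Nilpotence Criterion \cite[2.5]{lockridge}.

\begin{prop}[Socle Criterion]\label{socle}
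Let $R$ be one-sided with no field factor, and suppose that \gh\ is true in \dr. If $C$ is perfect and $z\in\pi_*C$ is nonzero, then there are elements $a\in\pi_nR$, with $|n|$ arbitrarily large, such that $az\neq0$.
\end{prop}

\begin{proof}
Suppose not. Then the submodule generated by $z$ lies in finitely many degrees. For a maximal ideal $\mm$ of $\pi_0R$, let $\MM$ be the maximal ideal of $\pi_*R$ generated by $\mm$ and all elements of nonzero degree. We first find, for some $\mm$, a nonzero homotopy class in a perfect module that is annihilated by $\MM$.

In case (b), take $\mm=0$ and a nonzero multiple of $z$ of lowest degree. In case (a), choose $\mm=(x_1,\dots,x_r)$ so that $z$ remains nonzero after localization at $\mm$. By Krull's intersection theorem, the localization of $z$ is not divisible by $x_1^t$ for large $t$. So the image of $z$ in the homotopy of the cofiber $C/x_1^t$ is still nonzero at $\mm$. Repeating this for $x_2,\dots,x_r$, we may assume that every $\pi_iC$ is annihilated by a power of $\mm$. The submodule generated by $z$ then has finite length, and it contains a class of the required kind.

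By Proposition \ref{ann}(1), there is now an element $s\in\pi_mR$, for some $m$, with $\ann(s)=\MM$. If $y\in\pi_*R$ is nonzero at $\mm$, then $\ann(y)\subseteq\MM$. Proposition \ref{ann}(2) gives
\begin{equation}\label{divides}
s\in(y)\quad\text{for every $y\in\pi_*R$ that is nonzero at $\mm$.}
\end{equation}
Consequently $\pi_*R_\mm$ is concentrated in the degrees between $0$ and $m$. In case (a), each $x\in\mm$ is nilpotent in $\pi_0R_\mm$, for otherwise $s$ would be divisible by all powers of $x$, contrary to Krull's theorem. So $\mm$ is an isolated point of the spectrum of $\pi_0R$, and $R_\mm$ is a direct factor of $R$. In both cases we may therefore assume that $R=R_\mm$. Since $R$ is not a field, $\MM\neq0$. By \eqref{divides}, $s\in\MM$, and so $s^2=0$.

Form the cofiber sequence
\[
\Sigma^mR\xrightarrow{\ s\ }R\xrightarrow{\ i\ }X\xrightarrow{\ q\ }\Sigma^{m+1}R .
\]
As $s^2=0$, there is a map $f:\Sigma^mX\to R$ with $f\circ\Sigma^mi=s$. We claim that $i\circ f$ is a ghost. Let $w\in\pi_j\Sigma^mX$, and let $y\in\pi_{j-2m-1}R$ be its image under $\Sigma^mq$. If $y=0$, then $f(w)\in(s)$, so $i(f(w))=0$. Suppose that $y\neq0$. In case (a), $j\geq2m+1>m$. In case (b), $m<0$, and $y$ has negative degree because $sy=0$; thus $j\leq2m<m$. In either case $\pi_jR=0$, and the claim follows.

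Hence $i\circ f$ is null, and $f=s\circ g$ for some $g:\Sigma^mX\to\Sigma^mR$. Put $x=g\circ\Sigma^mi\in\pi_0R$. Then $s=sx$, while $xs=0$ because $i\circ s=0$. This gives $s=0$, a contradiction.
\end{proof}

\section{Derivations and Diagrams}

Bimodules over $R$ are equivalent to exact functors $\thk{R}\to\dr$, by \cite[7.1.2.4]{ha} and restriction to compact objects. Under this equivalence, $\THH^1(R;M)$ is the group of homotopy classes of natural transformations
\[
\xi_X:X\longrightarrow\Sigma M\wedge X,\qquad X\in\thk{R},
\]
and the forgetful map to $\pi_{-1}M$ is evaluation at $X=R$.

Until the proof of Theorem A, we fix a perfect module $M$ and a transformation $\xi$ with $\xi_R=0$. By naturality, $\xi_X\circ w=0$ for every $w:\Sigma^nR\to X$. Thus \emph{each $\xi_X$ is a ghost between perfect modules}. Let $J$ be the fiber of $\xi$, so that we have a cofiber sequence of exact endofunctors of \thk{R},
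\begin{equation}\label{jet}
M\wedge X\xrightarrow{\ \iota\ }JX\longrightarrow X .
\end{equation}
The functor $J$ need not be $R$-linear.

For a small $\infty$-category $K$, put $\cat_K=\Fun(K,\thk{R})$. The functors and transformations above act pointwise on $\cat_K$. We write $F(X,Y)$ for the $R$-module of maps in $\cat_K$, and $[X,Y]$ for $\pi_0F(X,Y)$. If $K$ is a finite poset, then $F(X,M\wedge Y)$ is a finite limit of modules of the form $DX(k)\wedge M\wedge Y(l)$. It therefore lies in \thk{M}, and in particular it is perfect.

A \emph{connection} on $X\in\cat_K$ is a section $\sigma_X$ of $JX\to X$ in the homotopy category of $\cat_K$. One exists if and only if $\xi_X=0$ in $\cat_K$. In that case $\iota$ is a split monomorphism, and the connections are the maps $\sigma_X+\iota c$ with $c\in[X,M\wedge X]$. If $X$ and $Y$ have connections and $g\in[X,Y]$, define $\nabla g\in[X,M\wedge Y]$ by
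\[
\iota\circ\nabla g=Jg\circ\sigma_X-\sigma_Y\circ g .
\]
The naturality of $\iota$ gives the product rule
\begin{equation}\label{leibniz}
\nabla(h\circ g)=(M\wedge h)\circ\nabla g+\nabla h\circ g .
\end{equation}
Changing the two connections by $c$ and $c'$ changes $\nabla g$ by
\[
u_g(c,c')=(M\wedge g)\circ c-c'\circ g .
\]
So the class of $\nabla g$ in the cokernel of
\[
u_g:[X,M\wedge X]\oplus[Y,M\wedge Y]\longrightarrow[X,M\wedge Y]
\]
is independent of the connections. We denote it by $\ob(g)$. It vanishes exactly when the connections can be chosen so that $\nabla g=0$.

\begin{lemma}\label{arrow}
Let $g:X\to Y$ be a map in $\cat_K$ between objects that admit connections.
\begin{enumerate}
\item Regarded as an object of $\cat_{K\times\Delta^1}$, the arrow $g$ admits a connection if and only if $\ob(g)=0$.
\item If the cofiber of $g$ admits a connection and $[Y,\Sigma M\wedge X]=0$, then $\ob(g)=0$.
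\end{enumerate}
\end{lemma}

\begin{proof}
A connection on the arrow $g$ restricts to connections on $X$ and $Y$ for which $\nabla g=0$. Conversely, given such connections, a homotopy $Jg\circ\sigma_X\simeq\sigma_Y\circ g$ defines a map of arrows $g\to Jg$. Its composite with $Jg\to g$ is an equivalence at both vertices, and hence an equivalence. So $Jg\to g$ has a section. This proves (1).

For (2), let $j:Y\to Z$ be the cofiber of $g$, and choose connections on $Y$ and $Z$. The sequence
\[
[Y,M\wedge Y]\longrightarrow[Y,M\wedge Z]\longrightarrow[Y,\Sigma M\wedge X]=0
\]
is exact, so $\nabla j=(M\wedge j)\circ c$ for some $c$. Thus $\ob(j)=0$, and by (1) the map of arrows $Jj\to j$ has a section. The functor on arrows that sends $j$ to the map from its fiber to its source commutes with $J$ and with \eqref{jet}, by exactness. Applying it gives a section of $Jg\to g$. Now use (1) again.
\end{proof}

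\begin{prop}[Diagram Criterion]\label{diagram}
Let $R$ be one-sided with no field factor, and suppose that \gh\ is true in \dr. Then $\xi_X=0$ in $\cat_P$ for every finite poset $P$ and every $X\in\cat_P$.
\end{prop}

\begin{proof}
We first treat the cubes $P=(\Delta^1)^r$, by induction on $r$. For $r=0$, the map $\xi_X$ is a ghost and so is null. Now let $K=(\Delta^1)^r$, and suppose that every object of $\cat_K$ admits a connection. Let $f:X\to Y$ be a map in $\cat_K$. By Lemma \ref{arrow}(1), we must show that $\ob(f)=0$.

Choose connections on $X$ and $Y$. The homomorphism $u_f$ is induced by a map of perfect $R$-modules
\[
u:F(X,M\wedge X)\oplus F(Y,M\wedge Y)\longrightarrow F(X,M\wedge Y).
\]
Let $C$ be its cofiber, and let $z\in\pi_0C$ be the image of $\nabla f$. Then $\ob(f)=0$ if and only if $z=0$.

Take any $a\in\pi_nR$, let $a_Y:\Sigma^nY\to Y$ be multiplication by $a$, and put
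\[
g=a_Y\circ\Sigma^nf:\Sigma^nX\longrightarrow Y .
\]
We have $[Y,\Sigma M\wedge\Sigma^nX]\cong\pi_{-n-1}F(Y,M\wedge X)$. Since $F(Y,M\wedge X)$ is perfect, this group vanishes for $n\gg0$ in case (a), and for $n\ll0$ in case (b). Assume that $n$ is in this range. The cofiber of $g$ admits a connection by the inductive hypothesis, so Lemma \ref{arrow}(2) gives $\ob(g)=0$.

Give $\Sigma^nX$ and $\Sigma^nY$ the suspended connections. Then $\nabla g=u_g(c,c')$ for some $c\in[X,M\wedge X]$ and $c'\in[Y,M\wedge Y]$. Expanding the left side by \eqref{leibniz}, we obtain the following equation in $\pi_nF(X,M\wedge Y)$, in which the signs are immaterial:
\[
\pm\,a\cdot\nabla f\;=\;\pm\,a\cdot\bigl((M\wedge f)\circ c\bigr)\;\pm\;a\cdot(c'\circ f)\;\pm\;(\nabla a_Y)\circ f .
\]
Here $\nabla a_Y\in\pi_nF(Y,M\wedge Y)$. Each of the three terms on the right lies in the image of $\pi_nu$, so $az=0$. We have shown that $z$ is annihilated by $\pi_nR$ whenever $|n|$ is large. By the Socle Criterion, $z=0$. This completes the induction.

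A finite poset $P$ embeds as a full subposet in the cube of its subsets, by $x\mapsto\{y\mid y\leq x\}$. The left Kan extension of $X\in\cat_P$ along this embedding is a cube $X'$ of perfect modules, and it restricts to $X$. So $\xi_X$ is the restriction of $\xi_{X'}=0$.
\end{proof}

\begin{proof}[Proof of Theorem A]
(1) Let $d=(1,\delta):R\to R\oplus M$ be the section corresponding to $\delta$. Let $B$ be $R\oplus M$, regarded as an $R$-bimodule through the zero section on the left and through $d$ on the right. There is a cofiber sequence of bimodules $M\to B\to R$, which splits as a sequence of left modules. Its boundary map is a transformation $\xi$ with $\xi_R=0$, and $JX=B\wedge_RX$. The zero section is a connection on $R$.

Let $Z$ be a finite simplicial complex, regarded as an $\infty$-groupoid, and let $P$ be its poset of faces. Then $Z$ is a localization of $P$, so restriction $\cat_{Z\times\Delta^1}\to\cat_{P\times\Delta^1}$ is fully faithful. By the Diagram Criterion, every object of $\cat_{Z\times\Delta^1}$ admits a connection. By Lemma \ref{arrow}(1), $\ob(w)=0$ for every map $w$ in $\cat_Z$ between constant diagrams with values $R$ and $\Sigma^kR$.

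Such a map is a cohomology class $w\in R^k(Z)$, and we give its source and target the constant connections. On the spectrum $F(R,R)\simeq R$, the operation $g\mapsto Jg\circ\sigma_R$ is the map $d:R\to B$, and $g\mapsto\sigma_R\circ g$ is the zero section. Their difference is $\delta$. Hence $\nabla w=\pm\delta_*w\in M^k(Z)$. Composition of maps between constant diagrams is the cup product, so $\ob(w)=0$ says that
\begin{equation}\label{cup}
\delta_*w=w\cdot c\quad\text{for some }c\in M^0(Z).
\end{equation}

Now let $w_0:W\to R$ be a map from a finite spectrum. Choose $k\geq1$ so that $\Sigma^kW\simeq\Sigma^\infty Z_0$, where $Z_0$ is the suspension of a finite pointed complex. Let $Z=Z_0\vee S^k$. Let $w\in\widetilde R^k(Z)$ restrict to $w_0$ on $Z_0$ and to the unit on $S^k$. Products of reduced classes vanish on a suspension, so in \eqref{cup} we may take $c$ to lie in $\pi_0M$. Restricting to $S^k$ gives $c=\pm\delta(1)=0$. Restricting to $Z_0$ then gives $\delta\circ w_0=0$. Thus $\delta$ is phantom.

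(2) The forgetful map is surjective, since an element of $\pi_{-n}M$ defines a natural map $X\to\Sigma^nM\wedge X$. After suspending $M$, it suffices to show that a transformation $\xi:X\to\Sigma M\wedge X$ with $\xi_R=0$ is null. Every essentially small $\infty$-category is a localization of a poset \cite[6.3.7.1]{kerodon}. Choose a localization $X:Q\to\thk{R}$ with $Q$ a poset. Restriction along it is fully faithful, and $Q$ is the filtered union of its finite subposets $P$. So the spectrum of natural transformations containing $\xi$ is
\[
\holim_P\,F\bigl(X|_P,\ \Sigma M\wedge X|_P\bigr).
\]
Each term lies in \thk{M}, so its homotopy groups have finite length. The higher derived limits of a directed inverse system of modules of finite length vanish \cite[\S7]{jensen}. Therefore $\pi_0$ commutes with this homotopy limit. The image of $\xi$ in each term is zero by the Diagram Criterion, and so $\xi=0$.
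\end{proof}

\section{Finitely Presented Rings}

We use the following facts about the cotangent complex. Let $E$ be the sphere or a field, and let $A$ be a connective commutative $E$-algebra.
\begin{itemize}
\item If $A$ is finitely presented over $E$, then $A$ is Noetherian, $\pi_0A$ is a finitely generated $\pi_0E$-algebra, and $L_{A/E}$ is perfect \cite[7.2.4.31, 7.4.3.18]{ha}.
\item $\pi_0L_{A/E}$ is the module of K\"ahler differentials of $\pi_0A$ over $\pi_0E$ \cite[7.4.3.9]{ha}.
\item If $\pi_0A$ is finitely generated over $\pi_0E$ and $L_{A/E}=0$, then $A$ is \'etale over $E$ \cite[B.1.3.3]{sag}.
\end{itemize}

\begin{lemma}\label{unram}
Let $A$ be a connective commutative algebra over a field $k$, with $\pi_0A$ finitely generated over $k$. If the universal derivation $A\to L_{A/k}$ is zero on homotopy groups, then $A$ is a finite product of separable field extensions of $k$. In particular, $L_{A/k}=0$.
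\end{lemma}

\begin{proof}
The module $\pi_0L_{A/k}$ is generated by the image of the derivation, so it is zero. Hence $A_0=\pi_0A$ is a finite product of finite separable extensions of $k$. Since $A_0$ is \'etale over $k$, the identity of $\pi_0A$ lifts to a map $A_0\to A$ \cite[7.5.4.6]{ha}, and $L_{A/k}\simeq L_{A/A_0}$.

Suppose that $j\geq1$ is minimal with $\pi_jA\neq0$. Then the cofiber $T$ of $A_0\to A$ is $j$-connective. By \cite[7.4.3.1]{ha}, the map $A\wedge_{A_0}T\to L_{A/A_0}$ induced by the universal derivation has $2j$-connective fiber. It follows that the derivation is an isomorphism on $\pi_j$, a contradiction.
\end{proof}

\begin{prop}\label{etale}
Let $R$ be a finitely presented connective ring spectrum. If \gh\ is true in \dr, then $R$ is the product of an \'etale $S$-algebra and finitely many fields.
\end{prop}

\begin{proof}
Since $\pi_0R$ is Noetherian, we can write $R$ as the product of finitely many fields and a ring $R'$ with no field factor. The ring $R'$ is one-sided, it satisfies \gh, and $L=L_{R'/S}$ is perfect. By Theorem A, the universal derivation $R'\to L$ is phantom. It is therefore zero in mod $p$ homology for every $p$. But its smash product with $\F_p$ is the universal derivation of the $\F_p$-algebra $\F_p\wedge_SR'$. By Lemma \ref{unram}, $\F_p\wedge_SL=0$ for every $p$.

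If $L$ were nonzero, its lowest homotopy group $N$ would be a nonzero finitely generated $\pi_0R'$-module. Every maximal ideal of $\pi_0R'$ has finite residue field, so $N/p\neq0$ for some $p$. As $N/p$ is the lowest homotopy group of $\F_p\wedge_SL$, this is impossible. Thus $L=0$, and $R'$ is \'etale.
\end{proof}

It remains to analyze the \'etale case. The reduction to torsion objects in the next proof is due to Freyd in the case of the sphere.

\begin{prop}\label{etalecase}
Let $R$ be an \'etale $S$-algebra. Then \gh\ is true in \dr\ if and only if the $p$-primary generating hypothesis is true for every prime $p$ that is not invertible in $\pi_0R$.
\end{prop}

\begin{proof}
Suppose first that $p$ is not invertible in $\pi_0R$, and that $f:X\to Y$ is a nonzero ghost of finite $p$-torsion spectra. Since $R$ is flat over $S$, the map $R\wedge_Sf$ is a ghost. Its class is $1\otimes f\in\pi_0R\otimes[X,Y]$. This class is nonzero, because $\pi_0R$ is flat over $\Z$ and $\pi_0R/p\neq0$. So \gh\ is false in \dr.

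Conversely, let $f:X\to Y$ be a nonzero ghost of perfect $R$-modules. Choose a maximal ideal of $\pi_0R$ at which $f$ is nonzero, and let $p$ be its residue characteristic. By Krull's theorem, $f$ is not divisible by $p^t$ for some $t$. Hence the composite $f':X\to Y\to Y/p^t$ is nonzero. The group $[X,Y/p^t]$ is annihilated by $p^{2t}$, so $f'$ is not divisible by $p^{2t}$. It follows that the composite
\[
f'':\Sigma^{-1}X/p^{2t}\longrightarrow X\xrightarrow{\ f'\ }Y/p^t
\]
is a nonzero ghost.

The source and target of $f''$ lie in the thick subcategory generated by $R/p$. As a spectrum, $R/p$ is bounded below, and its integral homology is the finite group $\pi_0R/p$ in degree zero. So the source and target are finite $p$-torsion spectra. Finally, since $R$ is \'etale, the multiplication $R\wedge_SR\to R$ is the projection onto a direct factor, and so it has a bimodule section. Every map of $R$-modules is therefore a retract of the map obtained from it by applying $R\wedge_S(-)$. Thus $f''$ is nonzero as a map of spectra, and the $p$-primary generating hypothesis is false.
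\end{proof}

Propositions \ref{etale} and \ref{etalecase} together prove Theorem B.

\begin{example}
The following rings are finitely presented: the free commutative algebra on a nonzero connective finite spectrum, and the ring obtained from $S$ by attaching one $E_\infty$-cell along an element of a positive stem. Each has a nonzero cotangent complex and has $\pi_0$ without field factors. So \gh\ is false for all of them.
\end{example}

Over a field, the classification is unconditional.

\begin{cor}
Let $R$ be a finitely presented connective commutative algebra over a field $k$. Then \gh\ is true in \dr\ if and only if $R$ is a finite product of fields.
\end{cor}

\begin{proof}
Suppose that \gh\ is true, and split off the field factors of $R$, leaving a ring $R'$. By Theorem A, the derivation $R'\to L_{R'/k}$ is zero on homotopy groups. By Lemma \ref{unram}, $R'$ is a finite product of fields, and hence $R'=0$. The converse is clear.
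\end{proof}

\section{Reductions Modulo $p$}

\begin{proof}[Proof of Theorem C]
The square-zero extension $\Z/p^2\to\F_p$ is classified by a $\Z/p^2$-linear derivation $\beta:\F_p\to\Sigma\F_p$, whose underlying map is the Bockstein up to sign \cite[\S7.4.1]{ha}. Extending scalars to $A$ gives a derivation $\delta:R\to\Sigma R$ that is compatible with $\beta$ under the unit map $\F_p\to R$.

Suppose that \gh\ is true in \dr. Write $R$ as the product of finitely many fields and a one-sided ring $R'$ with no field factor. Since $R\to R'$ is the localization at an idempotent, $\delta$ induces a derivation $\delta':R'\to\Sigma R'$. By Theorem A, $\delta'$ is phantom. Let $S/p\to\F_p$ be the extension of the unit over the Moore spectrum. The composite
\[
S/p\longrightarrow\F_p\longrightarrow R'\xrightarrow{\ \delta'\ }\Sigma R'
\]
is, up to sign, the collapse map $S/p\to\Sigma S$ followed by the suspension of the unit of $R'$. It is null, so $1$ is divisible by $p$ in the $\F_p$-algebra $\pi_0R'$. Hence $R'=0$. The converse is clear.
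\end{proof}

\begin{proof}[Proof of Corollary \ref{topos}]
The thick subcategory generated by the constant sheaf is equivalent to the category of perfect modules over its endomorphism ring spectrum $R=R\Gamma(\mathcal{X};\F_p)$. This ring satisfies \ref{onesided}(b). Since $\F_p$ is a perfect $\Z$-module, the natural map of ring spectra $\F_p\wedge_\Z R\Gamma(\mathcal{X};\Z)\to R$ is an equivalence. So Theorem C applies, with $A=\Z/p^2\wedge_\Z R\Gamma(\mathcal{X};\Z)$. It shows that \gh\ is true exactly when $R\simeq\F_p$. The proof for singular cochains is the same.
\end{proof}

\section{Variations}

We first show that finite presentation in Theorem B cannot be weakened to the Noetherian condition, and that the lift in Theorem C is needed. The construction is a spectrum-level counterpart of a result of Shepperson and Strickland \cite[1.4]{ss}, who made graded rings self-injective by enlarging them in high degrees.

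\begin{example}\label{tower}
Let $R_0$ be $S$ or $\F_p$. Define a sequence of trivial square-zero extensions
\[
R_{i+1}=R_i\oplus\Sigma^{n_i}DX_i,
\]
where $X_i$ is a perfect $R_i$-module and $n_i$ is so large that $\Sigma^{n_i}DX_i$ is $(i+1)$-connective. Each $R_j$ has only countably many perfect modules up to equivalence. We can therefore arrange that, for every $j$ and every perfect $R_j$-module $X$, there is an $i\geq j$ with $X_i\simeq R_i\wedge_{R_j}X$. The colimit $R$ is connective and Noetherian, and each $R_i$ is a retract of it.

Every map of perfect $R$-modules is extended from a map $f:X\to Y$ over some $R_j$. Suppose that the extension to $R$ is nonzero, choose $i$ as above, and let $f_i\neq0$ be the extension of $f$ to $R_i$. The underlying map of $R_{i+1}\wedge_{R_i}f_i$ has $\Sigma^{n_i}DX_i\wedge_{R_i}f_i$ as a summand. On homotopy, this summand sends the identity of $X_i$ to $f_i$. So the extension of $f$ to $R_{i+1}$ is not a ghost, and neither is its extension to $R$. Thus \gh\ is true in \dr.

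For $R_0=S$, we have $\pi_0R=\Z$, but $R$ is not \'etale. For $R_0=\F_p$, we have $\pi_0R=\F_p$, but $R$ is not a field. By Theorem C, this second ring does not lift modulo $p^2$.
\end{example}

We turn to the Steenrod algebra $\mathcal{A}$ at a prime $p$. We work in the homotopy category of complexes of injective comodules over its dual \cite{palmieri}. The distinguished object is $\F_p$, and the homotopy groups of an object $X$ are the groups $\Ext^{s,t}(\F_p,X)$. A ghost is a map that vanishes on them in every bidegree. In this setting no diagrams are needed, because a derivation is already visible on the homotopy ring. We suppress both kinds of suspension from the notation.

\begin{proof}[Proof of Theorem D]
The Adams differential $d_2$ is a derivation of the ring $\Ext^{*,*}(\F_p,\F_p)$, of bidegree $(2,1)$. There is a class $a\in\Ext^{1,t}(\F_p,\F_p)$, with $t>0$, such that $d_2a\neq0$. For $p=2$, take $a=h_4$, for which $d_2a=h_0h_3^2$. For odd $p$, take $a=h_1$, for which $d_2a=a_0b_0$ up to a unit. See \cite[\S1.2]{ravenel} for these results of Adams and Liulevicius.

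Form the cofiber sequence
\[
\F_p\xrightarrow{\ a\ }\F_p\xrightarrow{\ i\ }X\xrightarrow{\ q\ }\F_p .
\]
Here $X$ is the two-dimensional comodule classified by $a$, with basis elements in degrees $0$ and $t$. Let $g=i\circ d_2a\circ q$, a self-map of $X$.

If $w$ is a homotopy class of $X$ and $y=q(w)$, then $ay=0$. Applying $d_2$ gives $(d_2a)y=\pm a\,d_2y$, so $g(w)=0$. Thus $g$ is a ghost.

Suppose that $g=0$. Then $i\circ d_2a=\phi\circ a$ for some $\phi\in\Ext^{2,1}(\F_p,X)$. For a comodule concentrated in nonnegative degrees, $\Ext^{s,t}$ vanishes when $t<s$. So $\phi=0$, and hence $d_2a=a\psi$ for some $\psi\in\Ext^{2,1}(\F_p,\F_p)=0$. This contradicts $d_2a\neq0$.
\end{proof}

\begin{remark}
The same argument applies to $BP_*BP$-comodules, with $d_2$ replaced by the first nonzero Adams--Novikov differential $d_{2p-1}$. It gives another proof of the failure of the generating hypothesis in that category, which was first shown by Ma and Xu \cite{maxu}. Their ghosts come from multiplication by an integer on the formal group.
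\end{remark}

\end{document}
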